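\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inom}{in}
\DeclareMathOperator{\GF}{GF}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{prop}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\bf Definition}
\newtheorem{ex}[theorem]{\bf Example}

\title{Generic Tropical Varieties via Systems of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of R\"omer and Schmitz on the existence and the shape of generic tropical varieties in the constant coefficient case. Generic initial ideals are replaced by one elementary condition: the quotient ring has dimension $m$, and any $m$ of the variables form a system of parameters. This condition determines the tropical variety as a set, and it makes every homogeneous universal Gr\"obner basis a tropical basis.
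\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry attaches polyhedral objects to algebraic varieties; see \cite{MS} for an introduction. Over a trivially valued field, the tropical variety $T(I)$ of a graded ideal $I$ is the part of the Gr\"obner fan $\GF(I)$ on which the initial ideals contain no monomial; see \cite{BJSST}. Both fans depend on the coordinates. R\"omer and Schmitz proved that this dependence disappears after a generic linear change of coordinates, and they identified the support of the resulting tropical variety. It is the support of the $m$-skeleton $\Wc_n^m$ of a fixed fan (see Definition \ref{fan}), where $m$ is the dimension of the quotient ring. Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{RS}.

\begin{theorem}[R\"omer and Schmitz]\label{main}
Let $K$ be an infinite field and $I$ a proper graded ideal of $S_K=K[x_1,\ldots,x_n]$. Put $m=\dim(S_K/I)$. There is a non-empty Zariski-open set $U\subset\GL_n(K)$ with the following properties.
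\begin{enumerate}
\item The fan $\GF(g(I))$ does not depend on $g\in U$.
\item The fan $T(g(I))$ does not depend on $g\in U$, and it has the same support as $\Wc_n^m$. Moreover, $I$ has a generic tropical basis which is valid on $U$.
\end{enumerate}
\end{theorem}

The main simplification concerns (2). In \cite{RS} both inclusions between $T(g(I))$ and $\Wc_n^m$ are derived from the theory of generic initial ideals, in particular from their Borel-fixedness and the structure of Borel-fixed ideals. Schmitz \cite{SC} later proved existence in a more general setting by means of the projections of Hept and Theobald \cite{HT}. We need only Noether normalization, which shows that any $m$ variables form a system of parameters of $S_K/g(I)$ for generic $g$. Given a weight vector, we compare these parameters with the variables of non-minimal weight. If the parameters can be chosen among those variables, the initial ideal contains a power of a variable. Otherwise Krull's principal ideal theorem shows that it contains no monomial. The argument also shows that the Gr\"obner basis used for (1) is already a generic tropical basis, so that none has to be constructed.

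The geometry behind this is known. Tevelev \cite{TE} related the tropical variety to the way in which the closure of a variety meets the orbits of a toric variety. The description of the support can also be obtained from that theory and the structure theorem for tropical varieties; see \cite[Sections 6.3 and 6.4]{MS}. Our proof uses neither. It retains two devices from \cite[Section 4]{RS}: a lexicographic tie-break which isolates a pure power, and the passage to a prime of maximal dimension over an initial ideal.

Part (1) is proved in \cite{RS} by following Buchberger's algorithm through a specialization. Caviglia and Sbarra \cite{CS} gave a proof using circuits and a degree bound from lex-segment ideals, and Hyeon and Park \cite{HP} gave one using state polytopes. For this part we only shorten known arguments. We specialize from a rational function field as in \cite{RS} and check the outcome with Hilbert functions as in \cite{GGTZ} and \cite{CS}. The algorithm, the circuits and the degree bound then become unnecessary.

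Section 2 fixes notation and lists the textbook facts on which the proof rests. Section 3 proves part (1) of the theorem and Section 4 proves part (2). Section 5 illustrates the condition on parameters.

\section{Basic Concepts and Notation}

Throughout, $K$ is an infinite field of any characteristic. We write $S_L=L[x_1,\ldots,x_n]$ for a field $L$, and all graded ideals are assumed to be proper. For $B\subset\{1,\ldots,n\}$ we put $(x_B)=(x_b:b\in B)$. The \emph{support} of a polynomial is the set of its exponent vectors. Nonzero scalar multiples of monomials are also called monomials.

Let $J\subset S_L$ be a graded ideal and $\omega\in\R^n$. The \emph{weight} of $x^\nu$ is $\omega\cdot\nu$. As in \cite{RS}, $\inom_\omega(f)$ denotes the sum of the terms of least weight of $f$, and $\inom_\omega(J)=(\inom_\omega(f):f\in J)$. Adding a multiple of $(1,\ldots,1)$ to $\omega$ changes neither $\inom_\omega(J)$ nor the initial form of a homogeneous polynomial. The \emph{Gr\"obner fan} $\GF(J)$ consists of the closures of the classes
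$$C_J[\omega]=\{\omega'\in\R^n:\inom_{\omega'}(J)=\inom_\omega(J)\}.$$
The \emph{tropical variety} of $J$ is
$$T(J)=\{\omega\in\R^n:\inom_\omega(J)\text{ contains no monomial}\}.$$
Its fan structure is given by the cones of $\GF(J)$ that it contains. We write $T(f)$ for $T((f))$, so that $T(J)\subset T(f)$ for homogeneous $f\in J$. A \emph{tropical basis} of $J$ is a finite homogeneous generating set $\Gc$ with $T(J)=\bigcap_{h\in\Gc}T(h)$. A \emph{universal Gr\"obner basis} is a finite set which is a Gr\"obner basis for every term order.

For a term order $\succ$ we denote the leading monomial of $f$ by $\inom_\succ(f)$. The term order $\succ_\omega$ prefers larger degree, then smaller weight, and breaks the remaining ties by $\succ$. Thus $\inom_{\succ_\omega}(f)=\inom_\succ(\inom_\omega(f))$ for homogeneous $f\neq0$.

The following facts belong to the construction of the Gr\"obner fan; see \cite[Chapter 1 and the proof of Proposition 2.3]{ST}. That book uses terms of greatest weight. For graded ideals one passes between the conventions by replacing $\omega$ with $(c,\ldots,c)-\omega$ for large $c$.

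\begin{prop}\label{gb}
Let $J\subset S_L$ be a graded ideal, $\succ$ a term order and $\omega\in\R^n$.
\begin{enumerate}
\item The ideals $\inom_\succ(J)$ and $\inom_\omega(J)$ are graded and have the Hilbert function of $J$.
\item The ideal $J$ has only finitely many reduced Gr\"obner bases, and their elements are homogeneous.
\item If $\Gc$ is the reduced Gr\"obner basis of $J$ for $\succ_\omega$, then
$$C_J[\omega]=\{\omega'\in\R^n:\inom_{\omega'}(h)=\inom_\omega(h)\text{ for all }h\in\Gc\}.$$
\end{enumerate}
\end{prop}

We also need basic dimension theory; see \cite[Sections 1.5 and 4.1 and the Appendix]{BH}.

\begin{prop}\label{dim}
Let $J\subset S_K$ be a graded ideal and $m=\dim(S_K/J)$.
\begin{enumerate}
\item The Hilbert function of $J$ determines $m$, and $m=0$ if and only if $J_d=(S_K)_d$ for some $d$. There is a graded prime $P\supset J$ with $\dim(S_K/P)=m$.
\item \emph{(Krull)} For linear forms $\ell_1,\ldots,\ell_r$ we have $\dim S_K/(J+(\ell_1,\ldots,\ell_r))\geq m-r$.
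\item \emph{(Noether normalization)} There are linearly independent linear forms $\ell_1,\ldots,\ell_m$ with $\dim S_K/(J+(\ell_1,\ldots,\ell_m))=0$.
\end{enumerate}
\end{prop}

A matrix $g=(g_{ij})\in\GL_n(K)$ acts on $S_K$ by $x_i\mapsto\sum_j g_{ij}x_j$. Since $K$ is infinite, no nonzero polynomial in the entries vanishes on all of $\GL_n(K)$. Hence finitely many non-empty open subsets of $\GL_n(K)$ always meet.

Let $y=(y_{ij})$ be an $n\times n$ matrix of indeterminates and $K'=K(y_{ij})$. Then $y\in\GL_n(K')$ acts on $S_{K'}$ in the same way. For a graded ideal $I\subset S_K$ we write $y(I)$ for the image of $IS_{K'}$. Field extensions and linear changes of coordinates preserve Hilbert functions, so $I$, $y(I)$ and $g(I)$ all have the same one. For $h\in S_{K'}$ let $h(g)\in S_K$ be the result of substituting $g_{ij}$ for $y_{ij}$, provided that no denominator vanishes. For a set $\Gc\subset S_{K'}$ put $\Gc(g)=\{h(g):h\in\Gc\}$. The next notion is taken from \cite{RS}.

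\begin{defn}
Let $U\subset\GL_n(K)$ be non-empty and open. A finite set $\Gc\subset y(I)$ is a \emph{generic tropical basis of $I$ valid on $U$} if $\Gc(g)$ is a tropical basis of $g(I)$ for all $g\in U$, and the supports of its elements do not depend on $g\in U$.
\end{defn}

\section{The Generic Gr\"obner Fan}

Fix a graded ideal $I\subset S_K$. Let $\Gc_\succ$ be the reduced Gr\"obner basis of $y(I)$ for the term order $\succ$, and let $\Gc$ be the union of all the $\Gc_\succ$. By Proposition \ref{gb}(2) this is a finite set of homogeneous polynomials.

\begin{theorem}\label{special}
There is a non-empty open set $U_1\subset\GL_n(K)$ such that the following hold for all $g\in U_1$.
\begin{enumerate}
\item For each $h\in\Gc$ the polynomial $h(g)$ is defined and has the same support as $h$.
\item For each term order $\succ$ the set $\Gc_\succ(g)$ is the reduced Gr\"obner basis of $g(I)$.
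\end{enumerate}
\end{theorem}

\begin{proof}
Choose generators $p_1,\ldots,p_r$ of $I$, and write each $h\in\Gc$ as $h=\sum_k a_{hk}\,y(p_k)$ with $a_{hk}\in S_{K'}$. The polynomials $h$ and $a_{hk}$ have finitely many nonzero coefficients. Let $U_1$ be the set on which none of their numerators and denominators vanishes. For $g\in U_1$ we obtain (1), and $h(g)=\sum_k a_{hk}(g)\,g(p_k)$ lies in $g(I)$.

By (1), the sets $\Gc_\succ(g)$ and $\Gc_\succ$ have the same leading monomials. These monomials therefore generate a subideal of $\inom_\succ(g(I))$ which has the Hilbert function of $y(I)$. This is also the Hilbert function of $\inom_\succ(g(I))$, so the subideal is all of $\inom_\succ(g(I))$. Thus $\Gc_\succ(g)$ is a Gr\"obner basis. It is reduced because the supports and the leading coefficients $1$ are unchanged.
\end{proof}

\begin{cor}\label{gf}
We have $\GF(g(I))=\GF(y(I))$ for all $g\in U_1$.
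\end{cor}

\begin{proof}
Whether $\inom_{\omega'}(h)=\inom_\omega(h)$ depends only on the support of $h$. So Proposition \ref{gb}(3) and Theorem \ref{special} give $C_{g(I)}[\omega]=C_{y(I)}[\omega]$ for every $\omega$.
\end{proof}

\section{Generic Tropical Varieties}

We recall the fan which appears in Theorem \ref{main}.

\begin{defn}\label{fan}
For $\omega\in\R^n$ put $E(\omega)=\{i:\omega_i>\min_k\omega_k\}$. The fan $\Wc_n$ has one cone $\{\omega:E(\omega)\subset F\}$, of dimension $|F|+1$, for each proper subset $F$ of $\{1,\ldots,n\}$. Its cones of dimension at most $m$ form the skeleton $\Wc_n^m$. As a set,
$$\Wc_n^m=\{\omega\in\R^n:|E(\omega)|<m\}.$$
\end{defn}

\begin{defn}
A graded ideal $J\subset S_K$ with $\dim(S_K/J)=m$ is in \emph{parameter position} if $\dim S_K/(J+(x_B))=0$ for every $m$-element set $B\subset\{1,\ldots,n\}$.
\end{defn}

\begin{lemma}\label{generic}
For every graded ideal $I\subset S_K$, the set $U_2$ of all $g\in\GL_n(K)$ for which $g(I)$ is in parameter position is open and non-empty.
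\end{lemma}

\begin{proof}
Let $m=\dim(S_K/I)$. It suffices to treat the condition for a single $m$-element set $B$. This condition says that $g(I_d)+(x_B)_d=(S_K)_d$ for some $d$. For each $d$, equality means that a matrix with entries polynomial in $g$ has full rank, so the condition is open. It is satisfied by any $g$ which sends the linear forms of Proposition \ref{dim}(3), chosen for $I$, to the variables $x_b$ with $b\in B$.
\end{proof}

The next two lemmas concern a single ideal, and genericity plays no role in them. The first deals with the weights outside the skeleton.

\begin{lemma}\label{outside}
Let $J\subset S_K$ be in parameter position with $\dim(S_K/J)=m$, and let $\mathcal H$ be a universal Gr\"obner basis of $J$ consisting of homogeneous polynomials. If $\omega\notin\Wc_n^m$, then $\inom_\omega(h)$ is a monomial for some $h\in\mathcal H$.
\end{lemma}

\begin{proof}
We may assume that $\min_k\omega_k=0$. Choose $i$ with $\omega_i=0$ and an $m$-element set $B\subset E(\omega)$. Some power $x_i^d$ lies in $J+(x_B)$, so $J$ contains a homogeneous polynomial $f=x_i^d+q$ with $q\in(x_B)$. All terms of $q$ have positive weight. Hence $\inom_\omega(f)=x_i^d$.

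Let $\succ$ be a lexicographic order in which $x_i$ is the smallest variable. Since $\inom_{\succ_\omega}(f)=x_i^d$, some $h\in\mathcal H$ satisfies $\inom_\succ(\inom_\omega(h))=x_i^e$ with $e\leq d$. But $x_i^e$ is the $\succ$-smallest monomial of degree $e$, so $\inom_\omega(h)$ has no other term.
\end{proof}

The second deals with the weights on the skeleton.

\begin{lemma}\label{inside}
Let $J\subset S_K$ be in parameter position with $\dim(S_K/J)=m$. If $\omega\in\Wc_n^m$, then $\inom_\omega(J)$ contains no monomial.
\end{lemma}

\begin{proof}
Again assume that $\min_k\omega_k=0$. By Propositions \ref{gb}(1) and \ref{dim}(1) there is a graded prime $P\supset\inom_\omega(J)$ with $\dim(S_K/P)=m$. Suppose that $P$ contains a monomial, and hence a variable $x_l$. As $|E(\omega)|<m$, there is an $m$-element set $B\supset E(\omega)\cup\{l\}$.

Let $f\in J$. The terms of $f$ of positive weight lie in $(x_B)$. The sum of its terms of weight zero is either $0$ or $\inom_\omega(f)$, and so lies in $P$. Therefore
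$$J+(x_B)\ \subset\ P+(x_B)\ =\ P+(x_{B\setminus\{l\}}).$$
The quotient by the left-hand side has dimension $0$. By Proposition \ref{dim}(2), the quotient by the right-hand side has dimension at least $m-(m-1)=1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{criterion}
Let $J\subset S_K$ be in parameter position with $\dim(S_K/J)=m$. Then $T(J)=\Wc_n^m$ as sets, and every homogeneous universal Gr\"obner basis $\mathcal H$ of $J$ is a tropical basis.
\end{theorem}

\begin{proof}
The set $\mathcal H$ generates $J$, and Lemmas \ref{inside} and \ref{outside} give
\[
\Wc_n^m\subset T(J)\subset\bigcap_{h\in\mathcal H}T(h)\subset\Wc_n^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U=U_1\cap U_2$, with $U_1$ from Theorem \ref{special} and $U_2$ from Lemma \ref{generic}, and let $g\in U$. Part (1) is Corollary \ref{gf}. By Theorem \ref{criterion}, the fan $T(g(I))$ consists of the cones of $\GF(y(I))$ that lie in $\Wc_n^m$, and its support is all of $\Wc_n^m$. In particular it does not depend on $g$. By Theorem \ref{special}, the set $\Gc(g)$ is a homogeneous universal Gr\"obner basis of $g(I)$ whose supports do not depend on $g$. It is a tropical basis by Theorem \ref{criterion}. So $\Gc$ is a generic tropical basis of $I$ valid on $U$.
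\end{proof}

\section{Examples}

For principal and linear ideals, parameter position reduces to the conditions that are used for these classes in \cite[Section 5]{RS}.

\begin{ex}
Let $f\neq0$ be homogeneous of degree $d\geq1$, so that $m=n-1$. Setting all variables except $x_i$ to zero shows that $(f)$ is in parameter position exactly when each of $x_1^d,\ldots,x_n^d$ occurs in $f$. In this case $T(f)=\Wc_n^{n-1}$ as sets.
\end{ex}

\begin{ex}
Let $J$ be generated by the linear forms given by the rows of an $(n-m)\times n$ matrix of rank $n-m$. For $|B|=m$ we have $J+(x_B)=(x_1,\ldots,x_n)$ if and only if the columns outside $B$ are independent. So $J$ is in parameter position exactly when all maximal minors of the matrix are nonzero.
\end{ex}

Finally, the hypothesis of Theorem \ref{criterion} cannot be dropped from either conclusion.

\begin{ex}
The following example is from \cite[Section 2]{BJSST}. The ideal $J=(x_1+x_2+x_3,\,x_1x_2x_3)\subset\mathbb C[x_1,x_2,x_3]$ has $m=1$ and the universal Gr\"obner basis
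$$\{x_1+x_2+x_3,\ \ x_1x_2(x_1+x_2),\ \ x_1x_3(x_1+x_3),\ \ x_2x_3(x_2+x_3)\}.$$
The four tropical hypersurfaces contain $\Wc_3^1=\R(1,1,1)$, whereas $T(J)$ is empty. Here parameter position fails because $J+(x_1)$ vanishes at $(0,1,-1)$. If $g$ is chosen so that no nonzero point of the zero set of $g(J)$ has a vanishing coordinate, then Theorem \ref{criterion} applies to $g(J)$ and gives $T(g(J))=\R(1,1,1)$.
\end{ex}

\end{document}
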